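\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,natbib,enumitem}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\hS}{\widehat S}
\newcommand{\hSig}{\widehat\Sigma}
\newcommand{\hb}{\widehat b}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\tmin}{\theta_{\min}}

\title{\bf Private Support Recovery by Saturated LASSO:\\ A Short Proof of Minimax Optimality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gu and Cai showed that their Saturated LASSO is $(\epsilon,\delta)$-differentially private and recovers a sparse regression support at a signal strength that is minimax optimal up to logarithmic factors. We give a short, self-contained proof of this theorem, for the same algorithms and with the same constants in the lower bound. One perturbation inequality yields both guarantees for the algorithm. Applied between neighboring datasets it gives privacy, and applied between the population and the sample it gives recovery. One family of distributions with bounded design and bounded noise yields the lower bound on all the model classes at once. The argument also shows that the original sample-size conditions are redundant, and that the three-regime lower bound holds without its additional dimension condition.
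\end{abstract}

\section{Introduction}

The set of variables chosen by a regression analysis can disclose information about the individuals in the sample. Differential privacy \citep{Dwork06} limits this disclosure, at the price of a stronger signal being needed for correct selection. \citet{GuCai} determined this price up to logarithmic factors. Their main result is the minimax optimality of a procedure called Saturated LASSO (their Corollary~2). It combines a privacy guarantee (their Theorems~4 and~5), a recovery guarantee (their Proposition~4 and Theorem~7), and a lower bound (their Theorems~8 and~9). This paper derives all of these from two elementary lemmas and a bound for the release rule.

\subsection{Private sparse support recovery}

The dataset $\bZ$ consists of $n$ independent copies $(Y_i,X_i)$ of a record $(Y,X)\in\R\times\R^d$ with
\begin{equation}\label{eq:model}
Y=X^\top\theta^*+\xi,\qquad \E X=0,\qquad \E XX^\top=\Sigma .
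\end{equation}
The noise $\xi$ is centered, independent of $X$, and sub-Gaussian with parameter $\sigma$. The support $S$ of $\theta^*$ has size $s\ge1$, and $|\theta_j^*|\ge\tmin>0$ for $j\in S$. A selector $\cM$ returns a subset of $[d]$ or the abstention symbol $\perp$, and it succeeds if it returns $S$.

Write $\bZ\sim\bZ'$ when two datasets differ in one record. The selector is $(\epsilon,\delta)$-differentially private (DP) if
\[
\PP\{\cM(\bZ)\in U\}\le e^\epsilon\,\PP\{\cM(\bZ')\in U\}+\delta
\]
for all $\bZ\sim\bZ'$ and all sets $U$ of outputs. Here the datasets are arbitrary and fixed.

\subsection{Main contributions}

\begin{enumerate}[label=(\alph*)]
\item \textbf{One inequality for privacy and recovery.}
The stability score of Saturated LASSO is built from five margins, which depend on the data through two empirical moments. Lemma~\ref{lem:perturb} bounds the loss in these margins under any small change of the moments. Privacy is the case of one replaced record. For recovery, we evaluate the margins at the \emph{population} moments, where the model assumptions bound them directly, and treat sampling error as another perturbation. This replaces the Hamming-radius theorem and the deterministic recovery theorem of Gu and Cai (their Theorems~2 and~6). We never verify irrepresentability for the sample covariance, and the probabilistic part of the proof is one union bound.

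\item \textbf{One family for every lower bound.}
We use a Rademacher design and squared-cosine noise. This family lies in the smallest class considered by Gu and Cai, and it still gives the explicit constants that they state for the largest. Each of the two terms in the bound follows from the pigeonhole principle and a short change of measure. No entropy inequality or coupling is needed.

\item \textbf{Fewer hypotheses.}
Theorem~\ref{thm:recovery} has no separate sample-size condition. Corollary~\ref{cor:phases} does not assume $\log\{e(d-s)/s\}\ge5\log(es)$. Corollary~\ref{cor:main} has explicit lower-bound constants on the regular classes.
\end{enumerate}

\subsection{Related work}

The algorithms, the stability score, the comparison of supports that differ by $r$ swaps, and the optimality theorem are due to \citet{GuCai}. The estimates in Lemma~\ref{lem:perturb} are their coordinatewise perturbation bounds, stated for arbitrary moments so that they can be used twice. Their proofs appear in a separate supplement that was not available to us. Our comparisons therefore concern the route laid out in their main text, and individual steps below may also occur in that supplement.

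Propose-test-release (PTR) originates with \citet{DworkLei}, and \citet{ThakurtaSmith} applied it to the LASSO. The release recurrence appears in \citet{Awan} and \citet{Desfontaines}. The KKT criterion for the LASSO support is classical \citep{ZhaoYu,Wainwright}. Outside privacy, \citet{Javanmard} compare the sample LASSO with a population problem, \citet{Dettling} obtain support recovery from deterministic bounds on moment errors, and \citet{Bastounis} relate the KKT conditions to the distance to a change of support.

The tools for the lower bound are also known. Lemma~\ref{lem:change}(a) underlies the $\chi^2$ version of Fano's method; see \citet{Guntuboyina}. Lemma~\ref{lem:change}(b) is a form of Lemma~6.1 of \citet{KarwaVadhan}, who prove it by coupling. We use it in a packing argument of the kind found in \citet{HardtTalwar}, \citet{BarberDuchi}, \citet{Acharya}, and \citet{Lalanne}. The squared-cosine density is the usual prior in the van Trees inequality \citep{Tsybakov}.

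\subsection*{Organization}

Section~\ref{sec:ptr} treats the release rule, Section~\ref{sec:lasso} the guarantees for Saturated LASSO, and Section~\ref{sec:cost} the lower bound and optimality. Section~\ref{sec:discussion} discusses scope. All proofs are in Sections~\ref{app:ptr}--\ref{app:cost}, which follow the discussion.

\subsection*{Notations}

Let $[d]=\{1,\dots,d\}$. For a matrix $G$, $\|G\|_\infty$ is the largest $\ell_1$ norm of a row, $\|G\|_{\max}$ is the largest absolute entry, and $G_{\cdot A}$ consists of the columns in $A$. Inequalities between vectors hold in every coordinate. A maximum over the empty set is $0$. We put
\[
\kappa=\frac{\delta}{e^\epsilon-1},\qquad \ell=\log(\epsilon/\delta),
\]
with $\ell=\infty$ if $\delta=0$. For $0<\epsilon\le1$ we use $\epsilon\le e^\epsilon-1\le2\epsilon$.

A random vector $V$ is sub-Gaussian with parameter $B$ if $\E e^{x^\top V}\le e^{B^2\|x\|_2^2/2}$ for all $x$. We use two standard facts. A centered variable with values in an interval of length $2B$ is sub-Gaussian with parameter $B$ (Hoeffding's lemma). An average of $n$ independent sub-Gaussian scalars with parameter $B$ exceeds $y>0$ in absolute value with probability at most $2e^{-ny^2/(2B^2)}$.

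\section{Saturated PTR for stable selectors}\label{sec:ptr}

Let $\hS$ be a deterministic selector. A score $\gamma$ with values in $\{0,1,2,\dots\}$ is a \emph{sub-distance} for $\hS$ if, for all $\bZ\sim\bZ'$,
\begin{equation}\label{eq:sub}
\gamma(\bZ)\ge1\quad\Longrightarrow\quad \hS(\bZ')=\hS(\bZ)\ \text{ and }\ \gamma(\bZ')\ge\gamma(\bZ)-1 .
\end{equation}
For $\epsilon>0$ and $0<\delta<1$, set $q_0=\delta$ and
\[
q_{k+1}=\min\{1,\ e^\epsilon q_k+\delta,\ 1-e^{-\epsilon}(1-q_k-\delta)\}.
\]
\emph{Saturated PTR} returns $\hS(\bZ)$ with probability $q_{\gamma(\bZ)}$, and $\perp$ otherwise.

\begin{proposition}\label{prop:ptr}
If $\gamma$ is a sub-distance for $\hS$, then Saturated PTR is $(\epsilon,\delta)$-DP. The index $K=\min\{k:q_k=1\}$ is finite, and $q_k=1$ for $k\ge K$. If $\epsilon\le1$ and $\delta\le\epsilon/16$, then $K\le4\ell/\epsilon$.
\end{proposition}

\section{Saturated LASSO: perturbation, privacy, and recovery}\label{sec:lasso}

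\subsection{KKT margins under a change of moments}

Fix public constants $\lambda,\psi_{\rm I},\psi_{\rm C},\psi_{\rm P}>0$. To a symmetric matrix $G\in\R^{d\times d}$ and a vector $b\in\R^d$ we attach the LASSO objective
\[
F_{G,b}(x)=\tfrac12x^\top Gx-b^\top x+\lambda\|x\|_1 .
\]
Fix a nonempty set $A\subset[d]$ and signs $\zeta\in\{\pm1\}^A$. When $G_{AA}$ is invertible, let
\[
\vartheta=G_{AA}^{-1}(b_A-\lambda\zeta),\qquad g=b-G_{\cdot A}\vartheta,
\]
so that $g_A=\lambda\zeta$. For $u,v\ge0$ and $w=u+\psi_{\rm P}v$, define the \emph{margins} and the \emph{costs} by
\[
\mu(G,b)=\begin{pmatrix}
\|G_{AA}^{-1}\|_\infty^{-1}-\psi_{\rm I}^{-1}\\[2pt]
\psi_{\rm C}-\max_{j\notin A}\|G_{jA}\|_1\\[2pt]
\psi_{\rm P}-\|\vartheta\|_1\\[2pt]
\min_{j\in A}\zeta_j\vartheta_j\\[2pt]
\lambda-\max_{j\notin A}|g_j|
\end{pmatrix},
\qquad
\omega_t(u,v)=\begin{pmatrix}
tv\\[2pt] tv\\[2pt] t\psi_{\rm I}w\\[2pt] \psi_{\rm I}w\\[2pt] (1+\psi_{\rm C}\psi_{\rm I})w
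\end{pmatrix}.
\]
The costs are linear in $(u,v)$ and nondecreasing in $t$.

\begin{lemma}[Perturbation]\label{lem:perturb}
Suppose that $|A|\le t$, that $G_{AA}$ is invertible, and that $\mu(G,b)>\omega_t(u,v)$. Let $G'$ be positive semidefinite, with $\|b'-b\|_\infty\le u$ and $\|G'-G\|_{\max}\le v$. Then $G'_{AA}$ is invertible and
\begin{equation}\label{eq:perturb}
\mu(G',b')\ge\mu(G,b)-\omega_t(u,v).
\end{equation}
Moreover, $F_{G',b'}$ has a unique minimizer, with support $A$ and signs $\zeta$.
\end{lemma}

\subsection{The stability score and sparsity adaptation}

Clip each covariate to $[-B_X,B_X]$ and each response to $[-B_Y,B_Y]$, where $B_X,B_Y>0$ are public. From the clipped records $(\widetilde Y_i,\widetilde X_i)$ form
\[
\hSig=\frac1n\sum_i\widetilde X_i\widetilde X_i^\top,\qquad \hb=\frac1n\sum_i\widetilde X_i\widetilde Y_i .
\]
Replacing a record changes each entry of $\hb$ by at most $\eta_b=2B_XB_Y/n$, and each entry of $\hSig$ by at most $\eta_\Sigma=2B_X^2/n$.

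Let $A=\hS_\lambda(\bZ)$ and $\zeta$ be the support and signs of the minimizer of $F_{\hSig,\hb}$ with least Euclidean norm. Set $\gamma_t(\bZ)=0$ if $A=\emptyset$, if $|A|>t$, or if $\hSig_{AA}$ is singular. Otherwise let $\gamma_t(\bZ)$ be the largest integer $k\ge0$ such that
\begin{equation}\label{eq:score}
\mu(\hSig,\hb)>k\,\omega_t(\eta_b,\eta_\Sigma),
\end{equation}
or $0$ if there is none. This is exactly the score $\max\{\lceil\Delta_{A,t}\rceil-1,0\}$ of Gu and Cai. Their $\Delta_{A,t}$ is the smallest of the five ratios of margin to cost, and their $\tau_{\rm primal},\tau_{\rm dual}$ are the last two costs.

\emph{Saturated LASSO} applies Saturated PTR to $\hS_\lambda$ with the score $\gamma_s$. \emph{Adaptive Saturated LASSO} uses $\gamma_{\rm ad}=\max_{t\in[n]}\gamma_t$ instead, and so does not need $s$.

\begin{theorem}[Privacy and adaptation]\label{thm:privacy}
For $\epsilon>0$ and $0<\delta<1$, both procedures are $(\epsilon,\delta)$-DP. Given $\bZ$, each returns a specified set $S$ of size $s$ with the same probability, namely $\mathbb I\{\hS_\lambda(\bZ)=S\}\,q_{\gamma_s(\bZ)}$.
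\end{theorem}

\subsection{Exact-recovery guarantees}

\begin{assumption}[Regularity]\label{ass}
For public positive constants $a_0,a_1,a_2,B_x,\sigma_x$ and $0<a_3<1$:
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item $\|\theta^*\|_1<a_0$;
\item $\|X\|_\infty<B_x$ almost surely, and $X$ is sub-Gaussian with parameter $\sigma_x$;
\item $\|\Sigma_{SS}^{-1}\|_\infty\le a_1$, $\max_j\|\Sigma_{jS}\|_1\le a_2$, and $\|\Sigma_{S^cS}\Sigma_{SS}^{-1}\|_\infty\le1-a_3$.
\end{enumerate}
\end{assumption}

For $0<\alpha<1/4$, we use the tuning of Gu and Cai:
\begin{gather*}
(\psi_{\rm I},\psi_{\rm C},\psi_{\rm P})=(4a_1,3a_2,4a_0),\qquad B_X\ge B_x,\\
B_Y=\tau_0\sqrt{2\log(12n/\alpha)},\qquad \tau_0^2=\sigma_x^2a_0^2+\sigma^2,\\
\lambda=C_0\Big\{\rho+\frac{(B_XB_Y+B_X^2)K}{n}\Big\},\qquad \rho=\sqrt{\frac{\log(12d/\alpha)}{n}} .
\end{gather*}
In the \emph{bounded-noise case}, $|\xi|\le B_\xi$ for a public $B_\xi$, and we take $B_Y=B_xa_0+B_\xi$ instead.

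\begin{theorem}[Recovery]\label{thm:recovery}
Let Assumption~\ref{ass} hold, and let $C_0$ be any constant above a threshold that depends only on $(a_0,a_1,a_2,a_3,B_x,\sigma)$. If $\tmin\ge2a_1\lambda$, then both procedures return $S$ with probability at least $1-\alpha$.

In particular, let $0<\epsilon\le1$, $0<\delta\le\epsilon/16$, and $c',c''>0$. For $\alpha=d^{-c'}+n^{-c''}<1/4$, it suffices that
\begin{equation}\label{eq:upper}
\tmin\ge C\Big\{\sqrt{\frac{\log d}{n}}+\frac{\sqrt{\log n}\,\log(\epsilon/\delta)}{n\epsilon}\Big\}.
\end{equation}
In the bounded-noise case with $\alpha=d^{-c'}<1/4$, it suffices that
\begin{equation}\label{eq:upperbd}
\tmin\ge C\Big\{\sqrt{\frac{\log d}{n}}+\frac{\log(\epsilon/\delta)}{n\epsilon}\Big\}.
\end{equation}
The constant $C$ depends only on the public model constants and on $B_X,C_0,c',c''$.
\end{theorem}

\begin{remark}
Gu and Cai also assume $n\gtrsim s^2\log(12ds/\alpha)$ and $n\gtrsim(B_XB_Y+B_X^2)sK$. Up to constants, both are consequences of $2a_1s\lambda\le s\tmin<a_0$. The proof uses this inequality directly.
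\end{remark}

\section{The cost of privacy}\label{sec:cost}

\subsection{Minimax lower bound and its three regimes}

Fix $\sigma_x\ge1$ and $0<c_\Sigma\le1\le C_\Sigma$. Let $\cP(s,\tmin)$ be the class of laws \eqref{eq:model} in which $X$ is sub-Gaussian with parameter $\sigma_x$ and $c_\Sigma I\preceq\Sigma\preceq C_\Sigma I$. The minimax risk of a class is the infimum, over $(\epsilon,\delta)$-DP selectors, of the worst-case probability of failure. Throughout this section we assume
\begin{equation}\label{eq:dim}
d\ge3s,\qquad s\ge4,\qquad d-s+1\ge16,\qquad 0<\epsilon\le1,\qquad 0\le\delta\le\epsilon/16 .
\end{equation}

For $|S|=s$, let $P_S$ be the law under which $X$ is uniform on $\{\pm1\}^d$ and $Y=\tmin\sum_{j\in S}X_j+\xi$, where $\xi$ is independent of $X$ and has density
\[
f(y)=\frac1\sigma\cos^2\Big(\frac{\pi y}{2\sigma}\Big)\,\mathbb I\{|y|\le\sigma\}.
\]
Hoeffding's lemma shows that $P_S\in\cP(s,\tmin)$.

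Given a selector $\cM$ and a law $P$ for one record, write $P[S]$ for the probability that $\cM(\bZ)=S$ when $\bZ$ has law $P^{\otimes n}$.

\begin{lemma}[Change of measure]\label{lem:change}
Let $P$ and $Q$ be laws for one record.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item For every selector, $P[S]^2\le e^{n\chi^2(P\|Q)}\,Q[S]$.
\item For every $(\epsilon,\delta)$-DP selector, $P[S]+\kappa\le e^{n(e^\epsilon-1)\TV(P,Q)}\,(Q[S]+\kappa)$.
\end{enumerate}
\end{lemma}

Define
\[
N=d-s+1,\qquad N_r=\binom sr\binom{d-s}{r},\qquad L_r=\min\{\log N_r,\ell\},\qquad \Lambda=\max_{1\le r\le s}\frac{L_r}{\sqrt r}.
\]

\begin{theorem}[Lower bound]\label{thm:lower}
Suppose that \eqref{eq:dim} holds and that
\begin{equation}\label{eq:lower}
\tmin\le\theta_-:=\sigma\Big\{\frac1{4\sqrt2}\sqrt{\frac{\log N}{n}}+\frac{\sqrt2\,\Lambda}{48\,n\epsilon}\Big\}.
\end{equation}
Then every $(\epsilon,\delta)$-DP selector has $P_S[S]\le1/2$ for some $S$ of size $s$. Hence the minimax risk of $\cP(s,\tmin)$ is at least $1/2$.
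\end{theorem}

\begin{corollary}[Three regimes]\label{cor:phases}
Assume \eqref{eq:dim}, and put $H=\log\{e(d-s)/s\}$ and
\[
\theta_{\rm priv}=\frac1{n\epsilon}\times
\begin{cases}
\ell, & \epsilon/\{s(d-s)\}\le\delta\le\epsilon/16,\\
\sqrt{\ell H}, & \epsilon/\binom{d-s}{s}<\delta<\epsilon/\{s(d-s)\},\\
\sqrt s\,H, & 0\le\delta\le\epsilon/\binom{d-s}{s}.
\end{cases}
\]
The conclusion of Theorem~\ref{thm:lower} holds if $\tmin\le\frac{\sqrt2}{192}\,\sigma\{\sqrt{(\log N)/n}+\theta_{\rm priv}\}$.
\end{corollary}

\subsection{Minimax optimality}

Take $B_x>1$ and $a_1,a_2\ge1$. Let $\cP_{\rm reg}$ be the part of $\cP(s,\tmin)$ that satisfies Assumption~\ref{ass}, and let $\cP_{\rm bd}$ be the part of $\cP_{\rm reg}$ with $|\xi|\le\sigma$. Let $\theta_+$ be the right side of \eqref{eq:upper} for $\cP_{\rm reg}$, and that of \eqref{eq:upperbd}, with $B_\xi=\sigma$, for $\cP_{\rm bd}$.

\begin{corollary}[Minimax optimality of Saturated LASSO]\label{cor:main}
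Assume \eqref{eq:dim}. Each of the two classes is nonempty if and only if $s\tmin<a_0$. In that case its minimax risk is at least $1/2$ when $\tmin\le\theta_-$.

Let also $\delta>0$, with the tuning and $\alpha$ of Theorem~\ref{thm:recovery}. When $\tmin\ge\theta_+$, both procedures fail with probability at most $\alpha$, uniformly over the class. The thresholds satisfy
\begin{equation}\label{eq:ratio}
\frac{\theta_+}{\theta_-}\le C'\,\frac{\ell}{L_1}\times
\begin{cases}\sqrt{\log n}&\text{for }\cP_{\rm reg},\\ 1&\text{for }\cP_{\rm bd},\end{cases}
\end{equation}
where $C'$ depends only on $C$ and $\sigma$. Here $\ell/L_1\le\log(1/\delta)$ always, and $\ell/L_1=1$ when $\delta\ge\epsilon/\{s(d-s)\}$.
\end{corollary}

Thus, whenever $\theta_+<a_0/s$, both procedures are minimax optimal up to logarithmic factors in $n$ and $1/\delta$. For $\delta\ge\epsilon/\{s(d-s)\}$ the gap is at most of order $\sqrt{\log n}$, and it is a constant under bounded noise.

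\section{Discussion}\label{sec:discussion}

The five margins of Saturated LASSO correspond to the assumptions on the model. At the population moments, they are bounded by the inverse bound, the cross-covariance bound, the $\ell_1$ bound, the minimum signal strength, and irrepresentability, in that order. For this reason the inequality needed for privacy already contains the recovery analysis. The same approach applies to any certificate whose margins are controlled under arbitrary small changes of a few sample averages.

Gu and Cai also give a complementary exponential-time selector for independent Gaussian designs. It plays no role in the optimality of Saturated LASSO, and we do not treat it here.

\setcounter{section}{0}
\renewcommand{\thesection}{S\arabic{section}}
\section*{Supplementary material: proofs}

\section{Proof for Section~\ref{sec:ptr}}\label{app:ptr}

\begin{proof}[Proof of Proposition~\ref{prop:ptr}]
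Since $e^\epsilon\kappa=\kappa+\delta$, the recurrence says that $q_{k+1}$ is the largest number at most $1$ with
\begin{equation}\label{eq:shift}
q_{k+1}+\kappa\le e^\epsilon(q_k+\kappa),\qquad 1-q_k+\kappa\le e^\epsilon(1-q_{k+1}+\kappa).
\end{equation}
The value $q_k$ is a candidate, so the sequence is nondecreasing. Together with \eqref{eq:shift}, this says that coins with biases $q_k$ and $q_{k+1}$ satisfy the DP inequalities in both directions.

Let $\bZ\sim\bZ'$. By \eqref{eq:sub}, their scores differ by at most one. If $\hS(\bZ)=\hS(\bZ')$, the two outputs are the same function of two such coins, or of two identical coins. Otherwise both scores are zero, and both outputs equal $\perp$ with probability at least $1-\delta$. The DP inequality holds in either case.

If $q_{k+1}<1$, one of the inequalities \eqref{eq:shift} is an equality. The ratio $(q_k+\kappa)/(1-q_k+\kappa)$ then grows by a factor of at least $e^\epsilon$ at that step. It starts at $e^\epsilon\kappa/(1-\delta+\kappa)\ge e^\epsilon\kappa/(1+\kappa)$ and never exceeds $(1+\kappa)/\kappa$. Hence $q_k<1$ implies $e^{(k+1)\epsilon}\le(1+1/\kappa)^2$, so $K\le(2/\epsilon)\log(1+1/\kappa)$. For $\epsilon\le1$ and $\epsilon/\delta\ge16$, we have $1+1/\kappa\le1+2\epsilon/\delta\le(\epsilon/\delta)^2$.
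\end{proof}

\section{Proofs for Section~\ref{sec:lasso}}\label{app:lasso}

\begin{proof}[Proof of Lemma~\ref{lem:perturb}]
Each row of $(G'-G)_{\cdot A}$ has $\ell_1$ norm at most $tv$. This gives the second coordinate of \eqref{eq:perturb}. It also gives
\[
\|G'_{AA}x\|_\infty\ge\big(\|G_{AA}^{-1}\|_\infty^{-1}-tv\big)\|x\|_\infty\qquad(x\in\R^A),
\]
and hence invertibility and the first coordinate. The first two margins of $(G',b')$ are therefore positive, so $\|(G'_{AA})^{-1}\|_\infty\le\psi_{\rm I}$ and $\|G'_{jA}\|_1\le\psi_{\rm C}$ for $j\notin A$.

Let $z=b'-b-(G'-G)_{\cdot A}\vartheta$. Since $\|\vartheta\|_1<\psi_{\rm P}$, we have $\|z\|_\infty\le w$. With primes marking the quantities for $(G',b')$,
\[
g'-g=z-G'_{\cdot A}(\vartheta'-\vartheta).
\]
On $A$ the left side vanishes, so $\|\vartheta'-\vartheta\|_\infty\le\psi_{\rm I}w$. For $j\notin A$ it follows that $|g'_j-g_j|\le w+\psi_{\rm C}\psi_{\rm I}w$. These two bounds give the last three coordinates of \eqref{eq:perturb}.

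Extend $\vartheta'$ by zero to $\beta\in\R^d$. The fourth margin is positive, so $\beta$ has support $A$ and signs $\zeta$, and $\beta^\top g'=\lambda\|\beta\|_1$. Therefore
\[
F_{G',b'}(x)-F_{G',b'}(\beta)=\tfrac12(x-\beta)^\top G'(x-\beta)+\sum_j\big(\lambda|x_j|-g'_jx_j\big).
\]
We have $|g'_j|=\lambda$ on $A$, and $|g'_j|<\lambda$ off $A$ by the fifth margin. So all terms are nonnegative. If they all vanish, then $x$ is zero off $A$, and $x=\beta$ because $G'_{AA}$ is positive definite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:privacy}]
Let $\gamma_t(\bZ)=k\ge1$ and $\bZ'\sim\bZ$. Apply Lemma~\ref{lem:perturb} to the moments of $\bZ$ and $\bZ'$, with $(u,v)=(\eta_b,\eta_\Sigma)$. The LASSO on $\bZ'$ has the same support and signs, and \eqref{eq:score} holds for $\bZ'$ with $k-1$. So $\gamma_t$ satisfies \eqref{eq:sub}. So does $\gamma_{\rm ad}$, as one sees by taking the $t$ that attains the maximum at $\bZ$. Proposition~\ref{prop:ptr} now gives privacy.

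Either procedure can return $S$ only if $\hS_\lambda(\bZ)=S$. In that case $\gamma_t(\bZ)$ is zero for $t<s$ and nonincreasing for $t\ge s$, so $\gamma_{\rm ad}(\bZ)=\gamma_s(\bZ)$. (If $s>n$, then $\hSig_{SS}$ is singular and both are zero.)
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:recovery}]
\emph{Sampling error.} No covariate is clipped. The response is sub-Gaussian with parameter $\tau_0$, so some response is clipped with probability at most $2ne^{-B_Y^2/(2\tau_0^2)}=\alpha/6$. In the bounded-noise case none is.

The variables $X_jX_k-\Sigma_{jk}$ and $X_j\xi$ are sub-Gaussian with parameters $B_x^2$ and $B_x\sigma$; for the latter, condition on $X$. Each of their at most $2d^2$ sample averages exceeds $2\rho$ times its parameter in absolute value with probability at most $2(\alpha/12d)^2$. Without clipping, $\hb-\Sigma\theta^*=(\hSig-\Sigma)\theta^*+n^{-1}\sum_iX_i\xi_i$. Hence, with probability at least $1-\alpha$,
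\begin{equation}\label{eq:event}
\|\hSig-\Sigma\|_{\max}\le v:=2B_x^2\rho,\qquad \|\hb-\Sigma\theta^*\|_\infty\le u:=2(a_0B_x^2+B_x\sigma)\rho .
\end{equation}

\emph{Population margins.} Take $A=S$, $\zeta=\operatorname{sign}(\theta_S^*)$, and $(G,b)=(\Sigma,\Sigma\theta^*)$. Then
\[
\vartheta=\theta_S^*-\lambda\Sigma_{SS}^{-1}\zeta,\qquad g=\lambda\Sigma_{\cdot S}\Sigma_{SS}^{-1}\zeta .
\]
Assumption~\ref{ass} and the inequality $2a_1s\lambda\le s\tmin<a_0$ give
\[
\mu(\Sigma,\Sigma\theta^*)\ \ge\ \Big(\frac3{4a_1},\,2a_2,\,2a_0,\,a_1\lambda,\,a_3\lambda\Big)^\top\ \ge\ c\lambda\,(s,s,s,1,1)^\top,
\]
where $c=\min\{3/(2a_0),\,4a_1a_2/a_0,\,a_1,\,a_3\}$.

\emph{Comparison.} By the definition of $\lambda$, both $u+K\eta_b$ and $v+K\eta_\Sigma$ are at most $\lambda/C_0$ times a constant that depends only on $(a_0,B_x,\sigma)$. By linearity of the costs,
\[
\omega_s(u,v)+K\omega_s(\eta_b,\eta_\Sigma)\le\frac{C_*\lambda}{C_0}\,(s,s,s,1,1)^\top,
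\]
where $C_*$ depends only on $(a_0,a_1,a_2,B_x,\sigma)$. For $C_0>C_*/c$, the right side is strictly below $\mu(\Sigma,\Sigma\theta^*)$. On the event \eqref{eq:event}, apply Lemma~\ref{lem:perturb} with $(G',b')=(\hSig,\hb)$. It shows that the LASSO has support $S$ and signs $\zeta$, and that $\mu(\hSig,\hb)>K\omega_s(\eta_b,\eta_\Sigma)$. Thus $\gamma_s(\bZ)\ge K$, and by Theorem~\ref{thm:privacy} both procedures return $S$ with conditional probability one.

\emph{Rates.} If $\alpha=d^{-c'}+n^{-c''}<1/4$, then $d,n\ge2$, so $\log(12d/\alpha)\le(5+c')\log d$ and $\log(12n/\alpha)\le(5+c'')\log n$. Since $K\le4\ell/\epsilon$, condition \eqref{eq:upper} with a large enough $C$ implies $\tmin\ge2a_1\lambda$. For \eqref{eq:upperbd}, use the first of these two bounds and the fact that $B_Y$ is constant.
\end{proof}

\section{Proofs for Section~\ref{sec:cost}}\label{app:cost}

\begin{proof}[Proof of Lemma~\ref{lem:change}]
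Let $p(\bZ)\in[0,1]$ be the probability that $\cM$ returns $S$ on input $\bZ$.

(a) We may assume $\chi^2(P\|Q)<\infty$. The likelihood ratio of $P^{\otimes n}$ to $Q^{\otimes n}$ has second moment $\{1+\chi^2(P\|Q)\}^n$ under $Q^{\otimes n}$. Apply the Cauchy--Schwarz inequality and $p^2\le p$.

(b) Privacy says that $\varphi=p+\kappa$ satisfies $\varphi(\bZ)\le e^\epsilon\varphi(\bZ')$ for $\bZ\sim\bZ'$. Fix all records but one. As a function of that record, $\varphi$ takes values in $[m,e^\epsilon m]$, where $m$ is its infimum. Therefore
\[
\int\varphi\,dP\le\int\varphi\,dQ+(e^\epsilon-1)m\,\TV(P,Q)\le e^{(e^\epsilon-1)\TV(P,Q)}\int\varphi\,dQ .
\]
Use this to replace $P$ by $Q$ in each of the $n$ records in turn.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The functions $f$ and $\sqrt f$ are absolutely continuous on $\R$, with $\|f'\|_1=2/\sigma$ and $\|(\sqrt f)'\|_2=\pi/(2\sigma)$. By Minkowski's inequality, the translates $f_h=f(\cdot-h)$ satisfy
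\begin{equation}\label{eq:translate}
\tfrac12\|f_h-f\|_1\le\frac{|h|}\sigma,\qquad \big\|\sqrt{f_h}-\sqrt{f_{-h}}\big\|_2\le\frac{\pi|h|}\sigma .
\end{equation}
Write $\theta=\tmin$, and set
\[
\theta_1=\frac\sigma\pi\sqrt{\frac{\log N}{2n}},\qquad \theta_2=\frac{\sigma\Lambda}{4\sqrt2\,n\epsilon}.
\]
Then $\theta_-=\frac\pi4\theta_1+\frac16\theta_2$. Since $\frac\pi4+\frac16<1$, either $\theta\le\theta_1$ or $\theta\le\theta_2$.

\emph{Case $\theta\le\theta_1$.} Let $Q$ be the law under which $X$ is uniform on $\{\pm1\}^d$ and $Y=\theta\sum_{k<s}X_k+\theta\iota+\xi$, where $\iota$ is a further independent uniform sign. Among the $N$ sets $S=[s-1]\cup\{j\}$ with $j\ge s$, choose one with $Q[S]\le1/N$. Given $X$, the variable $Y-\theta\sum_{k<s}X_k$ has density $f_{\theta X_j}$ under $P_S$, and density $(f_\theta+f_{-\theta})/2$ under $Q$. Using $(\sqrt x+\sqrt y)^2\le2(x+y)$ and \eqref{eq:translate},
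\[
\chi^2(P_S\|Q)=\int\frac{(f_\theta-f_{-\theta})^2}{2(f_\theta+f_{-\theta})}\le\int\big(\sqrt{f_\theta}-\sqrt{f_{-\theta}}\big)^2\le\frac{\pi^2\theta^2}{\sigma^2}\le\frac{\log N}{2n},
\]
where $0/0=0$. Lemma~\ref{lem:change}(a) gives $P_S[S]^2\le N^{-1/2}\le1/4$.

\emph{Case $\theta\le\theta_2$.} Let $r$ attain the maximum in $\Lambda$. We have $L_r\ge\log16$. Indeed, $\epsilon/\delta\ge16$ and $N_1\ge60$, while $N_r\ge\binom{d-s}2\ge105$ for $2\le r\le s\le(d-s)/2$.

Let $Q=P_{[s]}$. Among the $N_r$ sets $S$ of size $s$ with $|S\setminus[s]|=r$, choose one with $Q[S]\le1/N_r$. Since $\kappa\le\delta/\epsilon$, we get $Q[S]+\kappa\le2e^{-L_r}$. Given $X$, the laws of $Y$ under $P_S$ and $Q$ differ by a translation $h$, which is $\theta$ times a sum of $2r$ independent uniform signs. By \eqref{eq:translate},
\[
\TV(P_S,Q)\le\frac{\E|h|}\sigma\le\frac{\sqrt{2r}\,\theta}\sigma\le\frac{L_r}{4n\epsilon}.
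\]
Lemma~\ref{lem:change}(b) and $e^\epsilon-1\le2\epsilon$ give $P_S[S]\le e^{L_r/2}\cdot2e^{-L_r}\le1/2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:phases}]
It suffices to show $\Lambda\ge n\epsilon\,\theta_{\rm priv}/4$. Since $H\ge1+\log2$,
\[
\log N_r\ge r\log\frac{d-s}r\ge r(H-1)\ge\tfrac25rH\qquad(1\le r\le s).
\]
In the first regime, $L_1=\ell$. In the third, $L_s=\log N_s$, so $\Lambda\ge\frac25\sqrt s\,H$. In the second,
\[
H\le\log\{s(d-s)\}<\ell<\log\binom{d-s}s\le sH .
\]
So $r=\lceil\ell/H\rceil$ is at most $s$ and satisfies $\ell\le rH\le2\ell$. Then $L_r\ge\frac25\ell$, and $\Lambda\ge\frac{\sqrt2}5\sqrt{\ell H}\ge\frac14\sqrt{\ell H}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
A member of either class has $s\tmin\le\|\theta^*\|_1<a_0$. Conversely, if $s\tmin<a_0$, then every $P_S$ lies in $\cP_{\rm bd}\subset\cP_{\rm reg}$, because $\|X\|_\infty=1$, $\Sigma=I$, and $|\xi|\le\sigma$. Theorem~\ref{thm:lower} therefore applies to both classes, and Theorem~\ref{thm:recovery} gives the upper bound. Inequality \eqref{eq:ratio} follows by comparing the thresholds term by term, using $N\ge\sqrt d$, $\Lambda\ge L_1$, and $\ell\ge L_1$. Finally, $L_1=\min\{\log(s(d-s)),\ell\}>1$ and $\ell\le\log(1/\delta)$, which gives the two claims about $\ell/L_1$.
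\end{proof}

\begin{thebibliography}{99}\small

\bibitem[Acharya et~al.(2021)]{Acharya}
Acharya, J., Sun, Z., and Zhang, H. (2021). Differentially private Assouad, Fano, and Le Cam. In \emph{Algorithmic Learning Theory}. arXiv:2004.06830.

\bibitem[Awan and Slavkovi\'c(2018)]{Awan}
Awan, J. and Slavkovi\'c, A. (2018). Differentially private uniformly most powerful tests for binomial data. In \emph{Advances in Neural Information Processing Systems} 31, 4208--4218.

\bibitem[Barber and Duchi(2014)]{BarberDuchi}
Barber, R.~F. and Duchi, J.~C. (2014). Privacy and statistical risk: Formalisms and minimax bounds. arXiv:1412.4451.

\bibitem[Bastounis et~al.(2023)]{Bastounis}
Bastounis, A., Cucker, F., and Hansen, A.~C. (2023). When can you trust feature selection? I: A condition-based analysis of LASSO and generalised hardness of approximation. arXiv:2312.11425.

\bibitem[Desfontaines et~al.(2022)]{Desfontaines}
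Desfontaines, D., Voss, J., Gipson, B., and Mandayam, C. (2022). Differentially private partition selection. \emph{Proceedings on Privacy Enhancing Technologies}, 2022(1), 339--352.

\bibitem[Dettling et~al.(2022)]{Dettling}
Dettling, P., Drton, M., and Kolar, M. (2022). On the Lasso for graphical continuous Lyapunov models. arXiv:2208.13572.

\bibitem[Dwork and Lei(2009)]{DworkLei}
Dwork, C. and Lei, J. (2009). Differential privacy and robust statistics. In \emph{ACM Symposium on Theory of Computing}, 371--380.

\bibitem[Dwork et~al.(2006)]{Dwork06}
Dwork, C., McSherry, F., Nissim, K., and Smith, A. (2006). Calibrating noise to sensitivity in private data analysis. In \emph{Theory of Cryptography}, 265--284.

\bibitem[Gu and Cai(2026)]{GuCai}
Gu, J. and Cai, T.~T. (2026). Learning sparse support under differential privacy: Adaptive algorithms and minimax limits. arXiv:2610.05867.

\bibitem[Guntuboyina(2011)]{Guntuboyina}
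Guntuboyina, A. (2011). Lower bounds for the minimax risk using $f$-divergences, and applications. \emph{IEEE Transactions on Information Theory}, 57(4), 2386--2399.

\bibitem[Hardt and Talwar(2010)]{HardtTalwar}
Hardt, M. and Talwar, K. (2010). On the geometry of differential privacy. In \emph{ACM Symposium on Theory of Computing}.

\bibitem[Javanmard and Montanari(2013)]{Javanmard}
Javanmard, A. and Montanari, A. (2013). Model selection for high-dimensional regression under the generalized irrepresentability condition. arXiv:1305.0355.

\bibitem[Karwa and Vadhan(2018)]{KarwaVadhan}
Karwa, V. and Vadhan, S. (2018). Finite sample differentially private confidence intervals. In \emph{Innovations in Theoretical Computer Science}. arXiv:1711.03908.

\bibitem[Lalanne et~al.(2022)]{Lalanne}
Lalanne, C., Garivier, A., and Gribonval, R. (2022). On the statistical complexity of estimation and testing under privacy constraints. arXiv:2210.02215.

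\bibitem[Thakurta and Smith(2013)]{ThakurtaSmith}
Thakurta, A.~G. and Smith, A. (2013). Differentially private feature selection via stability arguments, and the robustness of the Lasso. In \emph{Conference on Learning Theory}, 819--850.

\bibitem[Tsybakov(2009)]{Tsybakov}
Tsybakov, A.~B. (2009). \emph{Introduction to Nonparametric Estimation}. Springer.

\bibitem[Wainwright(2009)]{Wainwright}
Wainwright, M.~J. (2009). Sharp thresholds for high-dimensional and noisy sparsity recovery using $\ell_1$-constrained quadratic programming (Lasso). \emph{IEEE Transactions on Information Theory}, 55(5), 2183--2202.

\bibitem[Zhao and Yu(2006)]{ZhaoYu}
Zhao, P. and Yu, B. (2006). On model selection consistency of Lasso. \emph{Journal of Machine Learning Research}, 7, 2541--2563.

\end{thebibliography}
\end{document}
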